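\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[unicode]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\rto}{\mathord{\circlearrowleft}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
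\newtheorem{example}[theorem]{Example}
\newtheorem*{claim1}{Claim 1}
\newtheorem*{claim2}{Claim 2}

\title[Thurston maps with extra marked points: a short proof]{Thurston maps with extra marked points:\\ a short proof of the realizability criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Thurston maps of finite or infinite degree with an at most countable closed set of essential singularities. Prochorov proved that once such a map is realized by a holomorphic map, only a degenerate Levy multicurve can prevent its realization with additional marked points. We give a short proof of this theorem that uses no Teichm\"uller theory. We lift a single isotopy repeatedly and show that every marked point converges under the resulting motion. Distinct limits give a realization, and a collision gives the Levy multicurve as a family of small circles around a periodic cycle.
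\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Thurston theory and extra marked points}
A \emph{Thurston map} $f\colon S^2\dto S^2$ is a topological model of a postsingularly finite holomorphic map. It may have infinite degree, in which case it is undefined on a countable closed set of \emph{essential singularities}. One marks a finite set $A$ that contains the singular set $S_f$ and is \emph{$f$-pseudo-invariant}, that is, forward invariant as far as $f$ is defined. The basic problem is to decide whether the marked map $f\colon(S^2,A)\rto$ is \emph{realized}, meaning that it is conjugate to a holomorphic map up to isotopy relative to $A$.

In finite degree, and apart from the $(2,2,2,2)$-maps, the problem is solved by Thurston's theorem \cite{DH93} and its marked version \cite{BCT14}. In infinite degree, Hubbard, Schleicher and Shishikura \cite{HSS09} showed that \emph{Levy cycles} are the only obstructions for exponential maps, and Prochorov \cite{Pro24a} treated a class of maps with four postsingular values. A recent preprint of van Strien \cite{vS26} gives the Levy criterion for all marked entire Thurston maps, by means of measured foliations and extremal length. According to \cite[Section~1]{DD26}, an extension to meromorphic maps has also been announced; we have not seen that work.

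This paper concerns the relative problem, in which $f$ is known to be realized with a smaller marked set $B\subset A$. In finite degree it was solved by Selinger and Yampolsky \cite[Main Theorem II]{SY15}, for parabolic orbifolds, and by Bartholdi and Dudko \cite{BD21}. Prochorov \cite{Pro24b} solved it for all degrees and for countably many essential singularities. His is the only earlier proof we know in this generality.

\subsection{Pullback maps}
The proof in \cite{Pro24b} studies the pullback map on the Teichm\"uller space of $(S^2,A)$. Forgetting one fixed marked point yields an invariant holomorphic disk, by the Bers isomorphism, and the iteration theorem \cite[Theorem 3.10]{Pro24a} describes the dynamics on that disk. A Levy multicurve is then extracted from the collar lemma and a count of short geodesics. Periodic marked points are made fixed by passing to an iterate. This requires a proof that realizability descends from an iterate, with a separate argument for $(2,2,2,2)$-maps.

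None of these steps is needed below. Since a holomorphic map $g$ realizing $f\colon(S^2,B)\rto$ is given from the start, the whole pullback iteration can be viewed as a motion of finitely many points in the dynamical plane of $g$. If this motion is followed in continuous time, it also retains all the isotopy information.

\subsection{Main result}
We prove \cite[Main Theorem A]{Pro24b} in full. The definitions are recalled in Section~\ref{sec:background}.

\begin{maintheorem}[Prochorov]\label{thm:main}
Consider a Thurston map $f\colon(S^2,A)\rto$, of finite or infinite degree, and an $f$-pseudo-invariant set $B$ with $S_f\subset B\subset A$ for which $f\colon(S^2,B)\rto$ is realized. Then the following are equivalent:
\begin{enumerate}
\item $f\colon(S^2,A)\rto$ is realized;
\item $f\colon(S^2,A)\rto$ has no degenerate Levy multicurve all of whose curves are non-essential in $S^2-B$.
\end{enumerate}
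\end{maintheorem}

\subsubsection{Strategy of proof}
The realization of $f\colon(S^2,B)\rto$ comes with an isotopy. Lifting it again and again gives homeomorphisms $\varphi_t\colon S^2\to\Ch$, $t\ge0$, with
\[
\varphi_t\circ f=g\circ\varphi_{t+1}.
\]
We call the path $t\mapsto\varphi_t(a)$ the \emph{track} of $a\in A$. The track of a periodic point of $A-B$ is invariant under an iterate of $g$, just like a periodic external ray, and it lands at a periodic point of $g$ for the same reason. It follows that all tracks converge. If a periodic track shares its limit with another track, then small circles around the limiting cycle form the Levy multicurve. Otherwise, we push the periodic marked points to their limits and obtain a realization by the same map $g$.

Several of the ideas come from earlier work. The alternative between distinct limits and a Levy cycle underlies the finite degree proofs. It is expressed through Nielsen classes in \cite[Section 4]{SY15}, and through shadowing, in the sense of \cite{IS10}, in \cite[Theorem 4.35 and Corollary 4.38]{BD21}. The convergence of obstructed marked points to fixed points of $g$ is a step of the proof in \cite{Pro24b}; see also \cite{Jun17} for colliding marked points in matings. Repeated lifting of an isotopy is a standard device, see \cite[Chapter 11]{BM17}. Our landing argument is the classical one for periodic rays \cite[Theorem 18.10]{Mil06}, combined with the logarithmic coordinates of Eremenko and Lyubich \cite[Lemma 1]{EL92}. For entire maps, landing results of this kind are due to Rempe \cite[Appendix B]{Rem08} and Deniz \cite{Den14}. What we add is the reduction of the whole theorem to the landing of tracks. No result from these papers is assumed: we use only covering space theory and the classical facts listed in Section~\ref{subsec:notation}.

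\subsection{Organization of the paper}
Section~\ref{sec:background} contains the definitions and proves three standard facts: isotopies lift, postsingularly finite holomorphic maps expand, and Levy cycles obstruct. Section~\ref{sec:marked} contains the main argument. We construct the tracks in Section~\ref{subsec:tracks}, dispose of non-periodic points in Section~\ref{subsec:trivial}, and prove convergence in Section~\ref{subsec:convergence}. Collisions are treated in Section~\ref{subsec:detecting} and distinct limits in Section~\ref{subsec:realizability}, which ends with the proof of Main Theorem~\ref{thm:main}.

\section{Background}\label{sec:background}

\subsection{Notation and basic concepts}\label{subsec:notation}
We write $\I=[0,1]$, $\C^*=\C-\{0\}$ and $\D^*=\{0<|\zeta|<1\}$. Finite sets count as countable. An \emph{isotopy} is a continuous family $(\varphi_t)$ of orientation-preserving homeomorphisms between spheres. It is an isotopy \emph{rel.\ $A$} if $\varphi_t|A$ does not depend on $t$. A simple closed curve in $S^2-A$ is \emph{essential} if it has at least two points of $A$ on each side.

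Besides the Schwarz--Pick lemma and the Casorati--Weierstrass theorem, we use the following facts.
\begin{itemize}
\item[(F1)] The complement of a countable subset of the sphere is connected. A path $x\colon[0,\infty)\to\Ch$ whose accumulation set at infinity is countable converges, because that set is a non-empty continuum.
\item[(F2)] (Koebe's one-quarter theorem.) If $\Phi$ is a univalent map from the disk of radius $R$ about $w$ into $\C^*$, then $|\Phi'(w)|\le4|\Phi(w)|/R$.
\item[(F3)] (Baer, Epstein; see \cite{Eps66} or \cite[Theorem A.3]{Bus10}.) Let $A$ be finite. If two essential simple closed curves are homotopic in $S^2-A$, then an isotopy of $S^2$ rel.\ $A$ starting at the identity moves one onto the other.
\end{itemize}

\subsection{Topologically holomorphic maps}
The notation $f\colon S^2\dto S^2$ stands for a map $S^2-E_f\to S^2$, where $E_f$ is closed and countable. We assume that $f$ is \emph{topologically holomorphic}: near each point it has the form $\zeta\mapsto\zeta^d$, $d\ge1$, in orientation-preserving charts. We also assume that it does not extend as such a map to a neighborhood of any point of $E_f$. The same conventions apply to holomorphic maps $g\colon\Ch\dto\Ch$. An identity $\varphi\circ f=g\circ\psi$ includes the equality of domains, so that $\psi(E_f)=E_g$.

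The \emph{singular set} $S_f$ consists of the points that have no evenly covered neighborhood. Thus, if $B\supset S_f$ is finite, then $f$ is a covering over $S^2-B$, and the domain of this covering is the complement of the countable closed set $E_f\cup f^{-1}(B)$.

The next lemma is well known; compare \cite[Section 2.2]{Pro24b}.

\begin{lemma}\label{lem:lifting}
Let $B\supset S_f$ be finite, and let $(\varphi_t)_{t\in\I}$ be an isotopy rel.\ $B$. Suppose that $\varphi_0\circ f=g\circ\psi_0$ for a holomorphic map $g\colon\Ch\dto\Ch$ and an orientation-preserving homeomorphism $\psi_0$. Then $\psi_0$ extends to an isotopy $(\psi_t)_{t\in\I}$ rel.\ $E_f\cup f^{-1}(B)$ with $\varphi_t\circ f=g\circ\psi_t$ for all $t$.
\end{lemma}

\begin{proof}
Put $Z=E_f\cup f^{-1}(B)$, $X=S^2-Z$ and $V=\Ch-\varphi_0(B)$. The maps $(t,p)\mapsto(t,\varphi_t(f(p)))$ on $\I\times X$ and $(t,w)\mapsto(t,g(w))$ on $\I\times g^{-1}(V)$ are coverings of $\I\times V$. Over $\{0\}\times V$ they are isomorphic via $\psi_0$. By homotopy lifting, this isomorphism extends to an isomorphism $(t,p)\mapsto(t,\psi_t(p))$ of the two coverings. Set $\psi_t=\psi_0$ on $Z$. Each $\psi_t$ is then a bijection of spheres satisfying the required identity, and it remains to check joint continuity along $\I\times Z$.

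Let $q\in Z$. There are arbitrarily small round disks $D$ about $\psi_0(q)$ whose boundaries avoid the countable set $\psi_0(Z)$. The set $K=\bigcup_{t}\psi_t^{-1}(\partial D)$ is a compact subset of $X$, so $\psi_0^{-1}(D)-K$ is a neighborhood of $q$. For $p$ in this neighborhood, the path $t\mapsto\psi_t(p)$ starts in $D$ and never meets $\partial D$. Hence it stays in $D$.
\end{proof}

\subsection{Thurston maps}
A set $A$ is \emph{$f$-pseudo-invariant} if $f(A-E_f)\subset A$.

\begin{definition}
A (\emph{marked}) \emph{Thurston map} $f\colon(S^2,A)\rto$ consists of a non-injective map $f\colon S^2\dto S^2$ as above and a finite $f$-pseudo-invariant set $A\supset S_f$. It is \emph{realized by} a holomorphic map $g\colon\Ch\dto\Ch$ if there is an isotopy $\varphi_t\colon S^2\to\Ch$, $t\in\I$, rel.\ $A$ with $\varphi_0\circ f=g\circ\varphi_1$. If there is no such $g$, it is \emph{obstructed}.
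\end{definition}

The definition in \cite{Pro24b} also asks that $f$ be of \emph{admissible type}. We do not use that condition.

If $g$ realizes $f\colon(S^2,A)\rto$, then $g\colon(\Ch,\varphi_0(A))\rto$ is itself a Thurston map. Consider any holomorphic Thurston map $g\colon(\Ch,P)\rto$ and put $V=\Ch-P$. Pseudo-invariance gives $g^{-1}(V)\subset V$. Consequently, each iterate $g^{\circ k}\colon g^{-k}(V)\to V$ is a covering, and its domain is a subdomain of $V$ with countable complement.

\begin{lemma}\label{lem:expansion}
Let $g\colon(\Ch,P)\rto$ be a holomorphic Thurston map, $V=\Ch-P$, and $h=g^{\circ k}$ with $k\ge1$.
\begin{enumerate}
\item\label{it:two} We have $|P|\ge2$. If $|P|=2$, then in a suitable coordinate $P=\{0,\infty\}$ and $g(\zeta)=\kappa\zeta^m$ with $|m|\ge2$.
\item\label{it:expand} Suppose $|P|\ge3$, and measure derivatives in the hyperbolic metric of $V$. For every compact $K\subset V$ there is $\lambda>1$ such that $\|h'\|\ge\lambda$ on $K\cap h^{-1}(V)$.
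\item\label{it:removable} If $h$ is defined on a punctured neighborhood $U$ of a point $z$ and omits an open disk $D$ there, then $h$ is defined at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=g^{-1}(V)$. As $g$ is open and non-injective, the covering $g\colon W\to V$ has degree greater than one.

\eqref{it:two} It follows that $V$ is not simply connected, so $|P|\ge2$. If $V=\C^*$, then its covering space $W\subset\C^*$ is not hyperbolic. So $W=\C^*$, and $g$ is a self-covering of $\C^*$.

\eqref{it:expand} A self-covering of a hyperbolic surface of finite area has degree one, so there is a point $v\in V-W$. Writing $\rho$ for hyperbolic densities, we have $\|g'\|=\rho_W/\rho_V\ge\rho_{V-\{v\}}/\rho_V$ on $W$. The last quotient is continuous and greater than $1$ on $V-\{v\}$, and it tends to infinity at $v$. This proves the statement for $g$, and $\|h'\|\ge\|g'\|$ by the chain rule.

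\eqref{it:removable} Otherwise $e=g^{\circ j}(z)\in E_g$ for some $0\le j<k$. Since $g^{\circ j}$ is open, $g^{\circ j}(U)$ contains a punctured neighborhood of $e$. There $g$ is defined and omits the non-empty open set $g^{-(k-j-1)}(D)$. By the Casorati--Weierstrass theorem $g$ extends to $e$, a contradiction.
\end{proof}

\subsection{Obstructions}

\begin{definition}
A \emph{Levy cycle} for $f\colon(S^2,A)\rto$ is a family of essential simple closed curves $\gamma_i\subset S^2-A$, $i\in\Z/r\Z$, such that each $\gamma_i$ is homotopic in $S^2-A$ to a simple closed curve $\widetilde\gamma_i$ that $f$ maps onto $\gamma_{i+1}$ with degree one. It is a \emph{Levy multicurve} if the $\gamma_i$ are pairwise disjoint and pairwise non-homotopic in $S^2-A$. It is \emph{degenerate} if the $\gamma_i$ bound open Jordan regions $D_i$ with the following property: some component $\widetilde D_i$ of $f^{-1}(D_{i+1})$ is mapped homeomorphically onto $D_{i+1}$ and can be moved onto $D_i$ by an isotopy rel.\ $A$.
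\end{definition}

In \cite{Pro24b} the regions $\widetilde D_i$ and $D_i$ are only required to be homotopic. Our proof covers both conventions, since we construct isotopic regions and the following classical observation applies to every Levy cycle.

\begin{proposition}\label{prop:obstruction}
If $f\colon(S^2,A)\rto$ is realized, then it has no Levy cycle.
\end{proposition}

\begin{proof}
Let $g$ and $(\varphi_t)_{t\in\I}$ be a realization, and suppose that $(\gamma_i)$ is a Levy cycle. Then $|A|\ge4$. Let $\ell_i$ be the length of the closed geodesic of $V=\Ch-\varphi_0(A)$ homotopic to $\varphi_0(\gamma_i)$. The map $g$ sends $\varphi_1(\widetilde\gamma_i)$ onto $\varphi_0(\gamma_{i+1})$ with degree one. Lift a homotopy from $\varphi_0(\gamma_{i+1})$ to its geodesic. We obtain a closed curve that is homotopic in $V$ to $\varphi_1(\widetilde\gamma_i)$, hence to $\varphi_0(\gamma_i)$. By Lemma~\ref{lem:expansion}\eqref{it:expand} it is shorter than $\ell_{i+1}$. Thus $\ell_i<\ell_{i+1}$ for every $i\in\Z/r\Z$, which is absurd.
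\end{proof}

\section{Marked Thurston maps}\label{sec:marked}

Throughout this section, $f$, $A$ and $B$ are as in Main Theorem~\ref{thm:main}, and $C$ is the set of periodic points of $f$ in $A-B$. The map $f$ permutes $C$, and the set $B\cup C$ is $f$-pseudo-invariant. Since $A$ is finite, the orbit of every point of $A$ reaches $B\cup C\cup E_f$.

\subsection{Tracks of marked points}\label{subsec:tracks}
Fix a realization $g$, $(\varphi_t)_{t\in\I}$ of $f\colon(S^2,B)\rto$, and put $P=\varphi_0(B)$ and $V=\Ch-P$. By Lemma~\ref{lem:lifting}, the isotopy lifts to one that starts at $\varphi_1$; we parametrize the lift by $[1,2]$. It is again an isotopy rel.\ $B$, because $B\subset E_f\cup f^{-1}(B)$. Repeating this step gives an isotopy $(\varphi_t)_{t\ge0}$ rel.\ $B$ such that
\begin{equation}\label{eq:isotopy}
\varphi_t\circ f=g\circ\varphi_{t+1}\qquad\text{for all }t\ge0.
\end{equation}

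The \emph{track} of $a\in A$ is the path $x_a(t)=\varphi_t(a)$. The tracks of the points of $B$ are distinct constants, and all other tracks lie in $V$. If $a\in E_f$, then $x_a(t)$ lies in the countable set $E_g$ for $t\ge1$, so it is eventually constant. If $a\notin E_f$, then
\begin{equation}\label{eq:track}
g(x_a(t+1))=x_{f(a)}(t)\qquad\text{for all }t\ge0.
\end{equation}

\subsection{Trivial marked points}\label{subsec:trivial}
The non-periodic points of $A-B$, called \emph{trivial} in \cite{Pro24b}, do not affect realizability.

\begin{proposition}\label{prop:trivial}
If $f\colon(S^2,B\cup C)\rto$ is realized, then so is $f\colon(S^2,A)\rto$.
\end{proposition}

\begin{proof}
Carry out the construction of Section~\ref{subsec:tracks} with $B\cup C$ in place of $B$. The tracks of the marked points in $B\cup C\cup E_f$ are then eventually constant. If $x_{f(a)}$ is eventually constant, then so is $x_a$, by \eqref{eq:track} and the discreteness of the fibers of $g$. Hence all tracks are constant on some interval $[n,n+1]$. So $(\varphi_t)_{t\in[n,n+1]}$ is an isotopy rel.\ $A$, and by \eqref{eq:isotopy} it gives a realization.
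\end{proof}

\subsection{Convergence of tracks}\label{subsec:convergence}
The next proposition is the analytic part of the proof.

\begin{proposition}\label{prop:landing}
Let $h=g^{\circ k}$ with $k\ge1$, and let $x\colon[0,\infty)\to V$ be a path such that $h(x(t+1))=x(t)$ for all $t\ge0$. Then $x(t)$ converges, as $t\to\infty$, to a fixed point of $h$ near which $h$ is defined and injective.
\end{proposition}

\begin{proof}
Put $W=h^{-1}(V)$.

\begin{claim1}
The path $x$ converges in $\Ch$.
\end{claim1}

If $|P|=2$, we may assume that $V=\C^*$ and $h(\zeta)=\kappa\zeta^m$ with $|m|\ge2$. A continuous logarithm $w$ of $x$ satisfies $w(t+1)=w(t)/m+\mathrm{const}$, and so it converges.

Now let $|P|\ge3$, and use the hyperbolic metric of $V$. For $s\le t$, let $\delta_{s,t}$ be the geodesic segment homotopic to $x|[s,t]$ with fixed endpoints. Put
\[
L_n=\sup\{\operatorname{length}(\delta_{s,t}):n\le s\le t\le n+2\}.
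\]
This number is finite, being the diameter of a lift of $x|[n,n+2]$ to the universal cover. Let $\widetilde\delta_{s,t}$ be the lift of $\delta_{s,t}$ under $h$ that starts at $x(s+1)$. It is homotopic to $x|[s+1,t+1]$ with fixed endpoints, and by Lemma~\ref{lem:expansion}\eqref{it:expand} it is no longer than $\delta_{s,t}$. Therefore $L_{n+1}\le L_n$.

Suppose that $x$ accumulates at a point $y\in W$. Let $K\subset V$ be the closed ball of radius $2L_0+1$ about $y$, and take $\lambda>1$ from Lemma~\ref{lem:expansion}\eqref{it:expand}. For infinitely many $n$, the path $x|[n+1,n+3]$ comes within distance $1$ of $y$. For these $n$, all the lifts $\widetilde\delta_{s,t}$ with $n\le s\le t\le n+2$ lie in $K$, so $L_{n+1}\le L_n/\lambda$. Hence $L_n\to0$. In particular, the distance from $x(t+1)$ to $h(x(t+1))=x(t)$ tends to zero, and so $h(y)=y$.

Thus every accumulation point of $x$ lies in $\Ch-W$ or is fixed by $h$. There are only countably many such points, and Claim~1 follows from (F1).

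\medskip
Let $z$ be the limit of $x$. If $z\in V$, then for all large $t$ we have $x(t+1)=\Phi(x(t))$, where $\Phi$ is one and the same inverse branch of $h$ on a small disk about $z$. In the limit we get $\Phi(z)=z$, and we are done.

Suppose that $z\in P$. Choose the coordinate so that $z=0$, $\infty\in P$ and $\D^*\subset V$. Take $T$ with $x([T,\infty))\subset\D^*$, and let $U\subset\C^*$ be the component of $h^{-1}(\D^*)$ that contains $x([T+1,\infty))$.

\begin{claim2}
The covering $h\colon U\to\D^*$ has finite degree.
\end{claim2}

Otherwise it is a universal covering, and there is a conformal isomorphism $\Phi$ from the half-plane $\{\Re w<0\}$ onto $U$ with $h\circ\Phi=\exp$. For $t\ge T$ put $w(t)=\Phi^{-1}(x(t+1))$. Then $e^{w(t)}=x(t)$, so $\Re w(t)\to-\infty$ and $\Phi(w(t))=e^{w(t+1)}$. By continuity, a single branch $F$ of $\log\Phi$ satisfies $F(w(t))=w(t+1)$ for all $t\ge T$. By (F2) we have $|F'(w)|\le4/|\Re w|$, which is at most $1/2$ on the convex set $\{\Re w\le-8\}$. Hence
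\[
|w(n+2)-w(n+1)|\le\tfrac12\,|w(n+1)-w(n)|
\]
for all large $n$, and $w(n)$ converges in $\C$. This contradiction proves Claim~2.

\medskip
So there is a conformal isomorphism $\Phi\colon\D^*\to U$ with $h(\Phi(\zeta))=\zeta^d$ for some $d\ge1$. Being injective, $\Phi$ extends to a holomorphic map of the unit disk into $\Ch$. The points $\Phi^{-1}(x(t+1))$ are $d$-th roots of $x(t)$ and tend to $0$, so $\Phi(0)=\lim x(t+1)=0$. Thus $U$ is a punctured neighborhood of $0$. By Lemma~\ref{lem:expansion}\eqref{it:removable}, $h$ is defined at $0$, and $h(0)=0$ by continuity. If $h'(0)=0$, then $0<|x(t)|<|x(t+1)|$ for all large $t$, which contradicts $x(t)\to0$. So $h$ is injective near $0$.
\end{proof}

\begin{corollary}\label{cor:limits}
For every $a\in A$, the track $x_a$ converges to a point $z_a\in\Ch$. For $c\in C$, the limit $z_c$ is a periodic point of $g$ whose cycle contains no critical point.
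\end{corollary}

\begin{proof}
If $c\in C$ has period $k$, then by \eqref{eq:track} we can apply Proposition~\ref{prop:landing} to the path $t\mapsto x_c(kt)$. The tracks of the marked points in $B\cup E_f$ are eventually constant. Finally, if $x_{f(a)}$ converges to $y$, then by \eqref{eq:track} the accumulation set of $x_a$ lies in the countable set $E_g\cup g^{-1}(y)$. So $x_a$ converges by (F1), and induction along orbits finishes the proof.
\end{proof}

\subsection{Detecting Levy cycles}\label{subsec:detecting}

\begin{proposition}\label{prop:collision}
Suppose that $z_c=z_{c'}$ for some $c\in C$ and $c'\in A-\{c\}$. Then $f\colon(S^2,A)\rto$ has a degenerate Levy multicurve whose curves are non-essential in $S^2-B$.
\end{proposition}

\begin{proof}
Let $r$ be the exact period of $z_c$ under $g$. For $i\in\Z/r\Z$, put
\[
y_i=g^{\circ i}(z_c),\qquad A_i=\{a\in A:z_a=y_i\}.
\]
Choose pairwise disjoint closed round disks $N_i$ about the points $y_i$, so small that $g$ is defined and injective on $N_i$ and that $N_i$ contains no limit $z_a$ other than $y_i$. Next choose open round disks $\Delta_i$ about $y_i$ with $\overline{\Delta_i}\subset N_i\cap g(N_{i-1})$, and put $\widetilde\Delta_i=(g|N_i)^{-1}(\Delta_{i+1})$. Finally, choose closed round disks $M_i\subset\Delta_i\cap\widetilde\Delta_i$ about $y_i$.

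By Corollary~\ref{cor:limits} there is $T$ such that, for all $t\ge T$ and all $i$, the point $x_a(t)$ lies in $M_i$ when $a\in A_i$ and outside $N_i$ when $a\notin A_i$. Define the Jordan regions and curves
\[
D_i=\varphi_T^{-1}(\Delta_i),\qquad \widetilde D_i=\varphi_{T+1}^{-1}(\widetilde\Delta_i),\qquad \gamma_i=\partial D_i,\qquad\widetilde\gamma_i=\partial\widetilde D_i.
\]
The curves $\gamma_i$ are pairwise disjoint, and $D_i\cap A=\widetilde D_i\cap A=A_i$. By \eqref{eq:isotopy}, $f$ maps the closure of $\widetilde D_i$ homeomorphically onto the closure of $D_{i+1}$. In particular, $\widetilde D_i$ is a component of $f^{-1}(D_{i+1})$, and $\widetilde\gamma_i$ is mapped onto $\gamma_{i+1}$ with degree one.

The annulus $N_i-M_i$ avoids $\varphi_t(A)$ for all $t\ge T$. So the curves $\varphi_t^{-1}(\partial\Delta_i)$, $t\in[T,T+1]$, form a homotopy in $S^2-A$ from $\gamma_i$ to $\varphi_{T+1}^{-1}(\partial\Delta_i)$. The latter curve is homotopic in $S^2-A$ to $\widetilde\gamma_i$, because $\partial\Delta_i$ and $\partial\widetilde\Delta_i$ are both core curves of that annulus.

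We now count marked points. Since $f$ maps $A_i$ injectively into $A_{i+1}$, all the sets $A_i$ have the same cardinality, and it is at least two by assumption. Each $A_i$ contains at most one point of $B$, so $\gamma_i$ is non-essential in $S^2-B$. At least two points of $B$ lie outside $A_i$. This is clear if $|B|\ge3$. If $|B|=2$, then both points of $P$ are critical by Lemma~\ref{lem:expansion}\eqref{it:two}, so $y_i\notin P$ and $A_i\cap B=\emptyset$. Hence $\gamma_i$ is essential in $S^2-A$.

The homotopy class of $\gamma_i$ determines $A_i$: it is the set of marked points on the side that contains at most one point of $B$. The sets $A_i$ are distinct, so the curves $\gamma_i$ are pairwise non-homotopic and form a Levy multicurve. By (F3), an isotopy rel.\ $A$ moves $\widetilde\gamma_i$ onto $\gamma_i$. It moves $\widetilde D_i$ onto $D_i$, because both regions contain $A_i$. So the multicurve is degenerate.
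\end{proof}

\subsection{Realizability question}\label{subsec:realizability}

\begin{proposition}\label{prop:distinct}
If the limits $z_a$, $a\in B\cup C$, are pairwise distinct, then $g$ realizes $f\colon(S^2,B\cup C)\rto$.
\end{proposition}

\begin{proof}
Assume that $\infty\in P$. Choose $\varepsilon>0$ such that the closed disks of radius $\varepsilon$ about the points $z_c$, $c\in C$, are pairwise disjoint and avoid $P$. Choose $T$ such that $|x_c(t)-z_c|<\varepsilon$ for all $t\ge T$ and $c\in C$. Put $x_c(\infty)=z_c$, and for $t$ in the compact interval $[T,\infty]$ define
\[
\chi_t(\zeta)=\zeta+\sum_{c\in C}\max\Bigl\{0,\,1-\frac{|\zeta-z_c|}{\varepsilon}\Bigr\}\,\bigl(x_c(t)-z_c\bigr).
\]
This map is the identity outside the disks. It sends each radius of the disk about $z_c$ affinely onto the segment joining $x_c(t)$ to the same boundary point. Hence $(\chi_t)$ is an isotopy of $\Ch$ rel.\ $P$ with $\chi_t(z_c)=x_c(t)$ and $\chi_\infty=\id$.

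The maps $\alpha_t=\chi_t\circ\chi_T^{-1}\circ\varphi_T$, $t\in[T,\infty]$, form an isotopy rel.\ $B$ with $\alpha_T=\varphi_T$ and $\alpha_t(c)=x_c(t)$ for $c\in C$. By Lemma~\ref{lem:lifting}, there is an isotopy $(\beta_t)_{t\in[T,\infty]}$ rel.\ $B$ with
\[
\beta_T=\varphi_{T+1},\qquad\alpha_t\circ f=g\circ\beta_t.
\]
For $c\in C$, the paths $\beta_t(c)$ and $x_c(t+1)$ are lifts under $g$ of the same path $x_{f(c)}(t)$ in $V$, and they agree at $t=T$. So they agree for all finite $t$, and by continuity also for $t=\infty$.

It follows that the two isotopies
\[
\bigl(\chi_t^{-1}\circ\varphi_t\bigr)_{t\in[T,T+1]}\qquad\text{and}\qquad\bigl(\chi_{t+1}^{-1}\circ\beta_t\bigr)_{t\in[T,\infty]}
\]
send each $c\in C$ to $z_c$ at all times. Both are therefore isotopies rel.\ $B\cup C$. The first starts at $\alpha_\infty$ and ends where the second starts, and the second ends at $\beta_\infty$. Since $\alpha_\infty\circ f=g\circ\beta_\infty$, their concatenation is the required realization.
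\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}]
Proposition~\ref{prop:obstruction} shows that (1) implies (2). Assume (2). By Proposition~\ref{prop:collision}, no limit $z_c$ with $c\in C$ is the limit of another track. The limits of the tracks of $B$ are distinct in any case. So $f\colon(S^2,B\cup C)\rto$ is realized by Proposition~\ref{prop:distinct}, and $f\colon(S^2,A)\rto$ is realized by Proposition~\ref{prop:trivial}.
\end{proof}

\begin{example}
Suppose that $|B|=2$, that $f\colon(S^2,B)\rto$ is realized by $g(\zeta)=\zeta^2$, and that $A-B$ consists of two fixed points. Both of their tracks converge to $1$, the only non-critical fixed point of $g$. So $f\colon(S^2,A)\rto$ is obstructed, and the preimage under $\varphi_T$ of a small circle about $1$ is a degenerate Levy curve for all large $T$.
\end{example}

\begin{remark}
The map $g$ was an arbitrary realization of $f\colon(S^2,B)\rto$, and it is never changed in the proof. Hence, if $f\colon(S^2,A)\rto$ is realized at all, it is realized by every such $g$, as was also shown in \cite[Section 3.4]{Pro24b}. The uniqueness of $g$ plays no role, which is why $(2,2,2,2)$-maps need no separate treatment.
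\end{remark}

\begin{thebibliography}{Pro24b}

\bibitem[BCT14]{BCT14}
X.~Buff, G.~Cui, and L.~Tan.
\newblock Teichm\"uller spaces and holomorphic dynamics.
\newblock In \emph{Handbook of Teichm\"uller theory, Vol.~IV}, pages 717--756. Eur. Math. Soc., Z\"urich, 2014.

\bibitem[BD21]{BD21}
L.~Bartholdi and D.~Dudko.
\newblock Algorithmic aspects of branched coverings III/V. Erasing maps, orbispaces, and the Birman exact sequence.
\newblock \emph{Groups Geom. Dyn.}, 15(4):1197--1265, 2021. Numbering as in arXiv:1802.03045.

\bibitem[BM17]{BM17}
M.~Bonk and D.~Meyer.
\newblock \emph{Expanding Thurston maps}.
\newblock Math. Surveys Monogr. 225. Amer. Math. Soc., Providence, RI, 2017.

\bibitem[Bus10]{Bus10}
P.~Buser.
\newblock \emph{Geometry and spectra of compact Riemann surfaces}.
\newblock Birkh\"auser, Boston, MA, 2010.

\bibitem[DD26]{DD26}
K.~Drach and D.~Dudko.
\newblock Near-degenerate regime in transcendental dynamics.
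\newblock \emph{Preprint arXiv:2612.32622}, 2026.

\bibitem[Den14]{Den14}
A.~Deniz.
\newblock A landing theorem for periodic dynamic rays for transcendental entire maps with bounded post-singular set.
\newblock \emph{Preprint arXiv:1403.6598}, 2014.

\bibitem[DH93]{DH93}
A.~Douady and J.~H. Hubbard.
\newblock A proof of Thurston's topological characterization of rational functions.
\newblock \emph{Acta Math.}, 171(2):263--297, 1993.

\bibitem[EL92]{EL92}
A.~Eremenko and M.~Lyubich.
\newblock Dynamical properties of some classes of entire functions.
\newblock \emph{Ann. Inst. Fourier}, 42(4):989--1020, 1992.

\bibitem[Eps66]{Eps66}
D.~B.~A. Epstein.
\newblock Curves on 2-manifolds and isotopies.
\newblock \emph{Acta Math.}, 115:83--107, 1966.

\bibitem[HSS09]{HSS09}
J.~Hubbard, D.~Schleicher, and M.~Shishikura.
\newblock Exponential Thurston maps and limits of quadratic differentials.
\newblock \emph{J. Amer. Math. Soc.}, 22(1):77--117, 2009.

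\bibitem[IS10]{IS10}
Y.~Ishii and J.~Smillie.
\newblock Homotopy shadowing.
\newblock \emph{Amer. J. Math.}, 132(4):987--1029, 2010.

\bibitem[Jun17]{Jun17}
W.~Jung.
\newblock The Thurston algorithm for quadratic matings.
\newblock \emph{Preprint arXiv:1706.04177}, 2017.

\bibitem[Mil06]{Mil06}
J.~Milnor.
\newblock \emph{Dynamics in one complex variable}, third edition.
\newblock Ann. of Math. Stud. 160. Princeton Univ. Press, Princeton, NJ, 2006.

\bibitem[Pro24a]{Pro24a}
N.~Prochorov.
\newblock Finite and infinite degree Thurston maps with a small postsingular set.
\newblock \emph{Preprint arXiv:2410.01146}, 2024.

\bibitem[Pro24b]{Pro24b}
N.~Prochorov.
\newblock Finite and infinite degree Thurston maps with extra marked points.
\newblock \emph{Preprint arXiv:2410.06206}, 2024.

\bibitem[Rem08]{Rem08}
L.~Rempe.
\newblock Siegel disks and periodic rays of entire functions.
\newblock \emph{J. Reine Angew. Math.}, 624:81--102, 2008.

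\bibitem[SY15]{SY15}
N.~Selinger and M.~Yampolsky.
\newblock Constructive geometrization of Thurston maps and decidability of Thurston equivalence.
\newblock \emph{Arnold Math. J.}, 1(4):361--402, 2015.

\bibitem[vS26]{vS26}
S.~van Strien.
\newblock The Thurston algorithm for general entire maps on the complex plane: Existence and uniqueness.
\newblock \emph{Preprint arXiv:2611.27925}, 2026.

\end{thebibliography}

\end{document}
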